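\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}
\begin{document}

\title{Percolation with plasticity: writing and reading every microscopic resistor through two electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the memory of a percolation with plasticity (PWP) system is set by the number $n$ of its microscopic resistors, even when only two electrodes are used. The model is an arbitrary network of ohmic cells with a symmetric bipolar switching law and random thresholds and rates. With high probability, voltage pulses bring all $n$ resistances from any given values in their operating range to any others. The number, amplitude and inverse precision of the pulses are polynomial in $n$ and in the logarithm of the resistance contrast. This requires a low-resistance reference state, which we construct for every network. At a cost polynomial in $n$, $m$ and the contrast, a controller that does not know the wiring can store and retrieve $n\log_2m$ bits in $m$-level cells, which is the largest amount possible.
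\end{abstract}
\maketitle

\section{Introduction}

Disordered memristive materials offer neuromorphic hardware in which no memory cell has to be fabricated or wired individually.\cite{review} The price is that almost all cells are buried in the bulk, and every pulse acts on many of them at once.

Karpov and Patmiou\cite{kp} proposed percolation with plasticity (PWP) as a medium of this kind and developed the proposal with Serpen.\cite{ksp} They attributed its capacity to $N!$ resistances between $N\gg1$ electrodes, and left the control of reverse switching open.

Later studies found obstacles to using the interior of such networks. Barrows {\it et al.}\cite{barrows} observed that controllability deteriorates with size because cells on common loops are updated together. Heidema, van Waarde and Besselink\cite{heidema} solved the reading and writing problems for crossbars with a selector at each cell. They also proved that a flux-controlled crossbar without selectors has unreachable states. For independent quasistatic hysterons, the reachable states correspond to the increasing subsequences of a permutation,\cite{ferrari} typically a vanishing fraction of all states. Dynamic driving has achieved individual addressing in designed systems of effectively decoupled elements.\cite{gutierrez,pinan}

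Here we obtain individual addressing in a fully coupled network of arbitrary topology. Our results are as follows.\\
(i) Two electrodes suffice to program every cell of the backbone, without selectors.\\
(ii) The cost is polynomial even when the resistances are exponentially different, and even for cells that take no voltage in the initial or final state.\\
(iii) Every cell can also be read, and the wiring need not be known.\\
(iv) The resulting capacity is optimal.

Sections \ref{sec:write} and \ref{sec:read} prove the two theorems stated in Sec.~\ref{sec:model}. Applications and limitations follow.

\section{Addressable vs.\ standard PWP}\label{sec:model}

(1) {\it Standard PWP} is read through its interelectrode resistances. Their number is $N(N-1)/2$, rather than the $N!$ of Refs.~\onlinecite{kp,ksp}. Indeed, all ohmic measurements are determined by a symmetric $N\times N$ conductance matrix with zero row sums. Reading its entries to $b$ bits returns at most $bN(N-1)/2$ bits, however large the sample is.

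(2) {\it Addressable PWP} uses plasticity for reading as well as for writing. We apply a voltage $U$ between two electrodes and leave any others floating. The backbone consists of the resistors (cells) that lie on self-avoiding paths between these two electrodes. The other cells never carry a voltage and are discarded.

The $n\ge2$ backbone cells have conductances $g_i=\exp(-\xi_i)$. In the state $\xi=(\xi_1,\dots,\xi_n)$, the voltage on cell $i$ is $h_i(\xi)U$, measured along its polarity. The polarities are arbitrary. Plasticity is described by
\begin{equation}\label{eq:law}
\dot\xi_i=-\mu_i\varphi(a_iU),\qquad a_i=h_i(\xi)/\theta_i,
\end{equation}
where
\[
\varphi(x)={\rm sgn}(x)\max(|x|-1,0)^\alpha,\qquad\alpha\ge1 .
\]
This is the polarity-symmetric VTEAM memristor model\cite{vteam} with exponential resistance. It describes the reversal by polarity envisaged in Ref.~\onlinecite{kp}, and it lets a short pulse switch a cell partially.

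The thresholds $\theta_i$ and rates $\mu_i$ are independent random numbers in $[1,2]$ with probability densities at most $\rho$. A large $\rho$ means weak variability.

The operating range is a box
\[
\xi_i^0\le\xi_i\le\xi_i^1,\qquad 0\le\xi_i^0,\quad \xi_i^1\le\xi_m .
\]
Equation (\ref{eq:law}) is assumed to hold within distance 1 of the box. All distances between states are in the norm $\sum_i|\xi_i|$. We call the most conductive corner $\xi^0$ the {\it reference state} and assume
\begin{equation}
\kappa=\min_i|h_i(\xi^0)|>0 .
\end{equation}
For example, take a laterally periodic slab of the cubic lattice between electrodes $x+y+z=0$ and $x+y+z=L$. Equal reference resistances give $\kappa=1/L$, whatever the upper limits $\xi_i^1$. Lemma 1 below gives $\kappa\ge1/n$ on every backbone.

(3) {\it Results.} For an accuracy $\epsilon$ and a failure probability $p$, put
\[
Q=n+\xi_m+\rho+1/\kappa+1/\epsilon+1/p .
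\]
`Polynomial' means bounded by a power of $Q$ whose exponent depends only on $\alpha$. A procedure has {\it cost} $C$ if its numbers of pulses and readings, its duration and its amplitudes are at most $C$, and if it tolerates arbitrary errors up to $1/C$ in the initial state and in each amplitude, duration and reading.

{\bf Theorem 1.} {\it Fix two states in the box. With probability at least $1-p$ over the thresholds and rates, there is a pulse train of polynomial cost that takes the first state to within $\epsilon$ of the second. It uses no feedback, and its amplitudes are at most $13n/\kappa$.}

Next, let each cell have $m$ levels $\xi_i^0+\ell s$ in the box, where $\ell=0,\dots,m-1$ and $0<s\le1$. For the second theorem we add $1/s+\exp(\xi_m)$ to $Q$.

{\bf Theorem 2.} {\it There is a randomized controller that knows only $\alpha,n,m,s,\kappa$ and $Q$, and has three routines of polynomial cost. Calibration starts from $\xi^0$, labels the cells and produces a table. Writing brings the cells to within $\epsilon$ of the levels specified by a record in $\{0,\dots,m-1\}^n$. Reading, given only the device and the table, returns the record and restores it. For each record, all three routines succeed with probability at least $1-p$ over the material and the controller's random numbers.}

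In the proofs, small parameters are fixed one after another, each as a sufficiently high negative power of $Q$. The letter $B$ denotes polynomial quantities that do not depend on the parameter being chosen.

\section{Writing}\label{sec:write}

(1) {\it Network identities.} Let $A$ be the cell--node incidence matrix with the two electrode columns removed. Define
\[
Z=A(A^TgA)^{-1}A^T,\qquad Y=Zg,
\]
where $g={\rm diag}(g_i)$. The transfer current $Y_{ik}$ flows through cell $k$ when a unit current is driven between the ends of cell $i$ with the electrodes shorted. Electric currents have no directed cycles,\cite{lyons} so $|Y_{ik}|\le1$ and $0\le Y_{kk}\le1$. The maximum principle gives $|h_i|\le1$.

For two states, $h-h'$ lies in the range of $A$, and Kirchhoff's law gives $A^Tgh=A^Tg'h'=0$. Hence $A^Tg'(h-h')=A^T(g'-g)h$, that is,
\begin{equation}\label{eq:id}
h_i(\xi)-h_i(\xi')=\sum_kY_{ik}(\xi')\Big(1-\frac{g_k}{g_k'}\Big)h_k(\xi).
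\end{equation}
With $\partial_k=\partial/\partial\xi_k$, this identity and the definition of $Y$ give
\begin{equation}\label{eq:der}
\partial_kh_i=Y_{ik}h_k,\qquad
\partial_jY_{ik}=Y_{ij}Y_{jk}-\delta_{jk}Y_{ik}.
\end{equation}
Thus the first partial derivatives of $h_i$ and $a_i$ are bounded by 1, and the second by 3, at any contrast.

A {\it step} is a segment on which a single $\xi_k$ changes by at most 1. For any fixed linear combination $z$ of the $h_i$, Eq.~(\ref{eq:der}) gives
\begin{equation}\label{eq:step}
\partial_kh_k=Y_{kk}h_k,\qquad
\partial_k^2z=(2Y_{kk}-1)\,\partial_kz .
\end{equation}
Along a step, therefore, $h_k$ and $\partial_kz$ keep their signs and vary by less than a factor of 3.

(2) {\it The order of writing.} A cell can be changed at moderate voltage only while its $h_i$ is not too small. The next two lemmas show how to arrange this.

{\bf Lemma 1.} {\it Every backbone has a state with $1\le1/g_i\le n^2$ and $|h_i|\ge1/n$ for all $i$.}

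{\it Proof.} Adding an edge between the electrodes makes the backbone 2-connected. (The case of two nodes is trivial.) By the $st$-numbering theorem,\cite{lempel} the nodes can be numbered $0,\dots,\nu$ so that the electrodes are $0$ and $\nu$ and every other node has both a lower and a higher neighbor. Here $\nu\le n$.

Each cell then lies on a monotone path between the electrodes. Send a unit current along one such path for each cell. The total currents $J_i$ lie in $[1,n]$ and obey Kirchhoff's law. Give a cell that joins nodes $u<u'$ the resistance $n(u'-u)/J_i\in[1,n^2]$. The potential is then proportional to the node number, so $|h_i|\ge1/\nu$. $\square$

Rescaling all resistances leaves $h$ unchanged. If the cells can be lowered to a resistance $R_<$, we can therefore take $\kappa\ge1/n$ with a box containing all their states above $n^2R_<$.

{\bf Lemma 2.} {\it Let $\xi\ne\xi^0$ be in the box, and let $S=\{i:\xi_i>\xi_i^0\}$. Then $|h_k(\xi)|\ge\kappa/(2n)$ for some $k\in S$.}

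{\it Proof.} Put $\xi'=\xi^0$ in Eq.~(\ref{eq:id}). The factors $1-g_k/g_k'$ lie in $[0,1]$ and vanish outside $S$. For any $i\in S$,
\[
\kappa\le|h_i(\xi)|+\sum_{k\in S}|h_k(\xi)|\le2n\max_{k\in S}|h_k(\xi)| .\quad\square
\]

Lower that $\xi_k$ by $\min(1,\xi_k-\xi_k^0)$ and repeat. This descent reaches $\xi^0$ in at most $n(\xi_m+1)$ steps. By Eq.~(\ref{eq:step}), the moving cell always has $|a_k|\ge\kappa/(12n)$.

An {\it itinerary} is a chain of polynomially many steps in the box, chosen independently of $\theta$ and $\mu$, on which the moving cell has $|a_k|\ge\eta$ with $1/\eta$ polynomial. For Theorem 1 we descend from the initial state and then run the descent from the final state backwards. This is an itinerary with $\eta=\kappa/(12n)$.

(3) {\it Selective pulses.} We call $|a_i|$ the {\it line} of cell $i$. It is the reciprocal of the electrode voltage at which that cell starts to switch. One pulse affects all cells whose lines exceed $1/|U|$, but pulses of both signs can cancel outside a narrow window. Selecting elements by their thresholds is familiar from the Preisach model,\cite{mayergoyz} and shaping one input for many different elements is the idea of ensemble control.\cite{li}

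{\bf Lemma 3.} {\it Let $\psi$ be smooth and odd on $[-1,1]$, and zero for $|a|\le1/U_m$. Let $W$ bound $U_m$, $|\psi|$ and the first $r=\lceil\alpha\rceil+2$ derivatives of $\psi$. There is an $M$, polynomial in $n$ and $W$, with the following property. For $|t|\le\tau\le1/(2M)$, some train of at most $M/\tau$ pulses, depending only on $\alpha,\psi,t,\tau$, produces
\begin{equation}\label{eq:move}
\xi_i\to\xi_i-t\mu_i\psi(a_i)
\end{equation}
with error at most $M\tau^2$, from any state within $1/2$ of the box. Its amplitudes are at most $U_m$. Its duration and the excursion of the state are at most $M\tau$. Errors of $\tau^3$ in each amplitude and duration are allowed.}

{\it Proof.} Put $f(u)=u^\alpha\psi(1/u)$ for $u\ge1$. This function vanishes for $u\ge U_m$. Define
\[
K(U)=\frac{(-1)^r\int_U^{U_m}(y-U)^{r-\alpha-2}f^{(r)}(y)\,dy}{\Gamma(\alpha+1)\,\Gamma(r-\alpha-1)} ,
\]
which is polynomially bounded on $[1,U_m]$. Euler's beta integral and Taylor's formula give
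\begin{multline*}
\int_u^{U_m}(U-u)^\alpha K(U)\,dU\\
=\frac{(-1)^r}{(r-1)!}\int_u^{U_m}(y-u)^{r-1}f^{(r)}(y)\,dy=f(u).
\end{multline*}
Setting $u=1/|a|$, we obtain
\begin{equation}\label{eq:synth}
\int_1^{U_m}\varphi(aU)K(U)\,dU=\psi(a).
\end{equation}
For $|a|\le1/U_m$ both sides vanish.

Split $[1,U_m]$ into $\lceil U_m/\tau\rceil$ equal intervals. Let $U_j$ be their midpoints and $K_j$ the integrals of $K$ over them. Apply in turn the voltages ${\rm sgn}(tK_j)U_j$ for the times $|tK_j|$.

Since $\varphi$ is odd, the change computed with frozen $a_i$ is $-t\mu_i\sum_jK_j\varphi(a_iU_j)$. On the relevant interval, $\varphi$ has a polynomial bound and a polynomial Lipschitz constant. Up to polynomial factors, the sum therefore differs from Eq.~(\ref{eq:synth}) by $\tau$, and each $a_i$ drifts by at most $\tau$. Both effects contribute errors of order $\tau^2$ to the state. The allowed pulse errors contribute at most the same order. $\square$

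A {\it window of width $\omega$} is an odd $\psi$ which, for $a>0$, equals 1 within $\omega/4$ of its center and falls smoothly to 0 at distance $\omega/2$. We use rescaled copies of one such shape.

A {\it move} is the exact translation (\ref{eq:move}) with a window and a dose $|t|\le1$. It has {\it margin} $\gamma$ if every $\psi(a_i)$ is constant within distance $\gamma$ of the segment traversed. A sequence of moves defines a {\it nominal} state.

We implement each move by at most $2/\tau$ trains from Lemma 3. While the actual state is within $\gamma$ of the nominal one, both have the same values of $\psi(a_i)$. Earlier errors are therefore not amplified, and
\begin{equation}\label{eq:err}
\text{each move adds an error of at most }2M\tau .
\end{equation}

(4) {\it Line crossings.} Changing one cell shifts the other lines, and a window cannot separate two lines when they meet. Disorder makes such meetings simple. Introduce a small $\lambda$ and put
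\[
D=\lambda^4,\qquad T=10\lambda^5,\qquad\Delta=\lambda^7 .
\]
On a step of cell $k$, let $\sigma={\rm sgn}\,h_k$. For each $j\ne k$ and $\varsigma=\pm1$, define
\[
z_{j\varsigma}=\varsigma a_j-\sigma a_k,\qquad
v_{j\varsigma}=\sigma\mu_k{\bf e}_k+\varsigma\mu_j{\bf e}_j ,
\]
where ${\bf e}_i$ are the coordinate vectors. The distance between lines $j$ and $k$ is $\min_\varsigma|z_{j\varsigma}|$. Let $I_{j\varsigma}$ be the part of the step on which $|z_{j\varsigma}|\le D$.

{\bf Lemma 4.} {\it With probability at least $1-B\lambda$, an itinerary has the following properties.\\
(a) At every vertex, each line above $\eta/2$ is at least $4\lambda$ from all other lines.\\
(b) Each nonempty $I_{j\varsigma}$ is an interval of length at most $2\lambda^3$, and $|\partial_kz_{j\varsigma}|\ge\lambda$ on its whole step. The intervals of one step are disjoint.\\
(c) At the first point $\xi^*$ of each such interval, $|v_{j\varsigma}\cdot\nabla z_{j\varsigma}|\ge\lambda^2$.}

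{\it Proof.} At a fixed state with $|h_i|\ge\eta/2$, the line $|h_i|/\theta_i$ has probability density at most $8\rho/\eta$. A union bound over vertices and pairs of cells gives (a).

Assume (a), and let $I_{j\varsigma}$ be nonempty. Then $z_{j\varsigma}$ changes by at least $3\lambda$ on a step of length at most 1. Its slope has modulus at least $3\lambda$ somewhere, and hence at least $\lambda$ everywhere, by Eq.~(\ref{eq:step}). So $I_{j\varsigma}$ is an interval of length at most $2D/\lambda$.

The two intervals of one cell are disjoint because $z_{j+}+z_{j-}=-2|a_k|$ and $D<\eta$. Suppose an interval of a different cell $i$ meets $I_{j\varsigma}$. All slopes are at most 2 in modulus, so at $\xi^*$ line $i$ is within $D+4\lambda^3\le5\lambda^3$ of line $k$. The point $\xi^*$ depends only on $\theta_j$ and $\theta_k$. The density bound for line $i$ thus gives this event probability at most $B\lambda^3$.

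Finally, fix all thresholds and $\mu_j$. The quantity $v_{j\varsigma}\cdot\nabla z_{j\varsigma}$ is affine in $\mu_k$, with slope of modulus at least $\lambda$. It violates (c) with probability at most $2\rho\lambda$. Summing over steps, cells and signs completes the proof. $\square$

(5) {\it Following the itinerary.} The controller begins each step knowing $\sigma$, $\mu_k$ and the position of line $k$. After each move it is given the unlabeled positions of the lines within $D/2$ of the previous position of line $k$. All positions refer to the nominal state and may be wrong by $\Delta/200$. The controller uses two rules.

{\it Advance.} If the observed distance from line $k$ to every other line is at least $\Delta$, center a window of width $\Delta$ on line $k$. Advance $\xi_k$ by $\Delta/100$, or by the remainder of the step if that is less.

{\it Cross.} Otherwise, center a window of width $D$ on line $k$. Try the doses $T$ and $-T$, undoing each trial. Then apply the dose that gave the smaller distance between the two lines, and regard their order as reversed.

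{\bf Lemma 5.} {\it If (a)--(c) hold and $\lambda$ is small enough, these rules bring the nominal state within $B\lambda^5$ of each vertex in turn. They use polynomially many moves, each with margin $\Delta/10$.}

{\it Proof.} Write the nominal state as a point of the itinerary plus an offset, which is the sum of the crossing moves made so far. Assume inductively that the offset is at most $D/100$. It then changes each $z_{j\varsigma}$ by at most $D/50$.

An advance starts with all other lines at least $0.99\Delta$ from line $k$, and it shifts every line by at most $\Delta/100$. So it moves only cell $k$ and has the stated margin. It leaves the distances at least $0.97\Delta$.

Consider a crossing that follows an advance. Some $z=z_{j\varsigma}$ then has a value $z_0$ with $0.97\Delta\le|z_0|\le1.01\Delta$. The itinerary point lies in $I_{j\varsigma}$, so by (b) all remaining lines are at least $0.98D$ from line $k$. The window therefore translates the state along $v=v_{j\varsigma}$. The displacement is at most $4T\le D/100$, and the margin again holds.

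The state is within $3\lambda^3$ of $\xi^*$. By (c) and the bounds on second derivatives, $c=v\cdot\nabla z$ satisfies
\[
|c|\ge\lambda^2-72\lambda^3\ge\lambda^2/2 ,
\]
so $|c|T\ge5\Delta$. The two trials give $z_0\pm cT$, with errors at most $48T^2\le\Delta/100$. Their moduli differ by at least $1.9\Delta$, which the observations resolve. The smaller modulus exceeds $3\Delta$ and belongs to the value whose sign is opposite to $z_0$. Thus the order of the two lines is indeed reversed.

Right after a crossing, all distances from line $k$ exceed $3\Delta$. By (a), the same is true at the start of a step. Hence every crossing does follow an advance.

It remains to count the crossings. By (b), $\partial_kz$ keeps its sign within $D/100$ of the step, so all advances shift $z$ in one direction, say upward. An advance cannot change the sign of $z$. A crossing of another pair $(j,\varsigma)$ keeps $|z|\ge0.98D$ throughout. Consequently, once $z$ is positive it stays above $3\Delta$, and each pair triggers at most one crossing per step.

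Each step thus has at most $2n$ crossings and $100/\Delta+1$ advances. The total offset, trials included, is at most $B\lambda^5\le D/100$. This closes the induction. $\square$

{\it Proof of Theorem 1.} Choose $\lambda$ so that Lemma 4 fails with probability at most $p$, Lemma 5 applies, and the offset is below $\epsilon/2$. Compute the nominal lines from Kirchhoff's equations, so that all moves are known in advance. Every window vanishes below $\eta-D\ge\kappa/(13n)$, which bounds the amplitudes.

The number of moves and the constant $M$ are polynomial and independent of $\tau$. By Eq.~(\ref{eq:err}), an inverse-polynomial choice of $\tau$ and of the initial error keeps the actual state within $\min(\Delta/10,\epsilon/2)$ of the nominal one. $\square$

\section{Reading an unknown network}\label{sec:read}

We now prove Theorem 2, with $\eta=\kappa^2/(24n)$.

(1) {\it Measuring lines.} The conductance between the electrodes is $G=\sum_ig_ih_i^2$. It can be read at $|U|\le1$ without changing the state. Dirichlet's principle gives $\partial_iG=-g_ih_i^2$, and the second derivatives of $G$ are bounded by Eq.~(\ref{eq:der}). One train from Lemma 3 with $t=\tau$ therefore changes $G$ by
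\begin{equation}\label{eq:probe}
\tau\sum_i\Phi_ia_i^2\psi(a_i)+O(B\tau^2),\qquad
\Phi_i=\mu_i\theta_i^2g_i .
\end{equation}
The {\it strength} $\Phi_i$ depends on cell $i$ alone.

A {\it scan} repeats this measurement with windows of width $\delta$, spaced by $\delta/4$, over an interval and slightly beyond its ends. Suppose the lines there lie above $\eta/2$ and are at least $10\delta$ apart. A line then contributes only to windows centered within $\delta/2$ of it, and it lies in the flat part of at least one window.

The resulting signal is $\pm\Phi_ia_i^2$ per unit dose. Its modulus is at least $\exp(-\xi_m-1)\eta^2/4$, which is now inverse polynomial. For small enough $\tau$, with readings accurate to $\tau^2$, the scan finds every line in the interval to within $\delta$. It also gives ${\rm sgn}\,h_i$, and $\ln\Phi_i$ to within $B\delta$. A scan disturbs the state by at most $B\tau$.

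(2) {\it Calibration.} At $\xi^0$ all lines are at least $\kappa/2$, and they are separated when (a) holds. Scan them and label them in a uniformly random order. The assignment of labels to physical cells is then independent of $\theta$ and $\mu$. So is the state that encodes a given record.

For each $k$, apply a dose $t\ll\lambda$ with a window of width $\lambda$, scan with $\delta=t^2$, and undo the move. Since $\ln\Phi_k$ changes by $t\mu_k\,{\rm sgn}\,h_k$, this gives $\mu_k$ to within $Bt$. To the same accuracy, the shifts of the lines give
\[
P_{ik}=\partial_k\ln|h_i|(\xi^0)=Y_{ik}(\xi^0)\,h_k(\xi^0)/h_i(\xi^0).
\]
The table consists of $\mu$, $P$, and the reference lines and strengths.

These data determine the ratios $q_i=h_i(\xi)/h_i(\xi^0)$ throughout the box. Indeed, Eq.~(\ref{eq:id}) becomes
\begin{equation}\label{eq:q}
q_i-\sum_kP_{ik}\big[1-\exp(\xi_k^0-\xi_k)\big]q_k=1 .
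\end{equation}
The matrix of this system is $1-Z^0(g^0-g)$ conjugated by ${\rm diag}\,h(\xi^0)$, where the superscript 0 refers to $\xi^0$. The identity $Z-Z^0=Z(g^0-g)Z^0$ gives
\[
[1-Z^0(g^0-g)]^{-1}=1+Z(g^0-g).
\]
So the inverse of the matrix in Eq.~(\ref{eq:q}) has entries at most $[1+\exp(\xi_m)]/\kappa$. An inverse-polynomial $t$ thus yields $q$ to any prescribed inverse-polynomial accuracy.

(3) {\it A measurable itinerary.} We modify the descent so that small measurement errors cannot change it. At each vertex, draw fresh independent weights $w_i$, uniform in $[1,2]$. Lower by one level the cell $k\in S$ with the largest $w_k|q_k|$.

Since $|q_i|\ge|h_i|$, Lemma 2 gives $|q_k|\ge\kappa/(4n)$. Hence $|a_k|\ge3\eta$ at that vertex and $|a_k|\ge\eta$ on the step.

The full itinerary has three parts: a reversed descent from $\xi^0$ to the record, a descent with new weights, and the reverse of that second descent. It is independent of $\theta$ and $\mu$, so Lemma 4 applies. We need two more properties.\\
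(d) The $nm$ numbers $\ln\Phi_i(\xi^0)-\ell s$ are at least $\lambda$ apart.\\
(e) Each winning $w_k|q_k|$ exceeds its competitors by at least $\lambda$.

Take $\lambda\le s$. Since $\ln\mu_i$ has density at most $2\rho$, property (d) fails with probability at most $B\lambda$. For a possible winner, $w_k|q_k|$ has density at most $4n/\kappa$, so the same bound holds for (e). We fix $\lambda$ so that (a)--(e) hold with probability at least $1-p$, Lemma 5 applies, and the offset is below $\epsilon/2$.

(4) {\it Writing and reading.} At each vertex the controller scans $[\eta,1]$, where the lines are separated by (a). The offset is much smaller than $\lambda$. By (d), the strength of each observed line therefore identifies both its cell and its current level.

During a step, at most one other line is within $0.9D$ of line $k$, and it is at least $0.9\Delta$ away whenever a scan is made. Scans with $\delta\ll\Delta$ thus supply all the positions that Lemma 5 requires.

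To write, the controller computes the descent from the record using Eq.~(\ref{eq:q}), with errors in $q$ below $\lambda/10$. By (e), it obtains the exact descent, which it follows backwards.

To read, it considers the observed cells that are above level 0. For each of them, $|q_i|$ is the ratio of its present line to its reference line, with error at most $BD<\lambda/10$. The exact winner has its line near or above $3\eta$, so it is observed, and (e) ensures that it is selected. The controller lowers that cell by one level and repeats.

If no observed cell is above level 0, then $S$ is empty, since otherwise the winner would have been observed. The number of times each cell was lowered is its entry in the record. Retracing these steps restores the record.

Finally, a relative error $\beta$ in the measured rates displaces the state by at most $B\beta$ in total. After $\lambda$, choose the calibration dose and the scan widths to meet the accuracies above and to make this displacement smaller than $\min(\Delta/2000,\epsilon/4)$. The numbers of moves and of measurements (\ref{eq:probe}) are then polynomial and independent of $\tau$. Choose $\tau$ last, small enough for the scans and the calibration, and so that the remaining errors obey the same bound. All costs are polynomial. $\square$

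\section{Examples of functionality}

{\it Multivalued memory.} Apply Markov's inequality to Theorem 2. With probability at least $1-\sqrt p$, one sample with one choice of the controller's random numbers correctly stores and returns at least
\begin{equation}
(1-\sqrt p)\,m^n
\end{equation}
different records. No device made of $n$ cells with $m$ levels has more than $m^n$ states. Each reading needs only $O(\log Q)$ bits of precision, and static measurements of that precision would return $O(N^2\log Q)$ bits.

{\it Matrix--vector multiplication.} Suppose an $N$-electrode network is 2-connected, so that every cell belongs to the backbone of any electrode pair. Theorem 1 sets every $g_i$ to within a factor $\exp(\pm\epsilon)$ of its target. By Dirichlet's principle, the $N\times N$ conductance matrix is then within the same factor of its target as a quadratic form.

Any matrix that the material realizes in the box can thus be installed, and then applied to a vector of subthreshold voltages in one measurement. This covers crossbars with at least two rows and two columns. With the present threshold law they can be programmed through two of their wires, without the selectors needed in the flux-controlled case.\cite{heidema}

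\section{Metrics and limitations}

(1) {\it Voltage.} With the reference state of Lemma 1, the amplitudes in Theorem 1 are at most $13n^2$. Some growth is unavoidable, since a chain of $n$ equal resistances does not respond below $|U|=n$.

(2) {\it Disorder.} Neither kind of variability can simply be dropped. Two parallel cells of equal polarity and threshold conserve $\xi_1/\mu_1-\xi_2/\mu_2$. For two cells in series with equal polarity and rate, the set $\xi_1-\xi_2=\ln(\theta_1/\theta_2)$ is invariant and cannot be crossed.

(3) {\it Polarity symmetry.} This assumption cannot simply be dropped either. Take two parallel cells of opposite polarities whose thresholds for lowering the resistance are both below their thresholds for raising it. Then $\xi_1/\mu_1+\xi_2/\mu_2$ never increases.

(4) {\it Scope.} We assume ohmic cells and the validity of Eq.~(\ref{eq:law}) at large overvoltage. The volatile non-ohmicity and the abrupt one-way switching considered in Ref.~\onlinecite{kp} are not covered, nor are capacitive transients. The probability bounds apply to each prescribed task, not to all tasks simultaneously. The polynomial exponents are large, and the calibration table is larger than the record. The theorems establish what is accessible through the electrodes, but they do not give a practical pulse schedule.

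\section{Conclusions}

In a disordered network with symmetric bipolar threshold plasticity, two electrodes give access to every backbone cell at polynomial cost. Random thresholds provide the addresses, random rates let the addresses pass one another, and Kirchhoff's laws guarantee a workable order of writing. The capacity of such a PWP is $n\log_2m$ bits, the same as if every cell were wired separately. Reducing the exponents and including non-ohmic cells remain open problems.

\end{document}
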